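\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{{\Bbbk}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\aff}{{\rm Aff}}
\newcommand{\ta}{{\rm TA}}
\newcommand{\idealm}{{\mathfrak m}}
\newcommand{\el}{\varepsilon}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem*{COR}{Corollary}
\newtheorem*{QUE}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[On the generation of the tame automorphism group]{On the generation of the tame automorphism group in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the group of tame automorphisms of a polynomial ring in $n\geq 2$ variables over a commutative ring $R$. We show that if $R$ is not a $\Q$-algebra, then no set of elements of bounded degree generates this group. In particular it is not finitely generated when $R$ is a finite field, as Maubach and Willems conjectured. Over infinite fields we also determine which elementary automorphisms lie in Derksen's subgroup.
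\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a nonzero commutative ring, let $n\geq 2$, and write $\aut_n(R)$ for the group of $R$-automorphisms of $R[x_1,\ldots,x_n]$. We describe an element $\varphi$ of this group by the list $(\varphi(x_1),\ldots,\varphi(x_n))$, and call \emph{degree} of $\varphi$ the largest degree in that list. The automorphisms given by an invertible matrix and a translation form the \emph{affine group} $\aff_n(R)$.

Each polynomial $P\in R[x_2,\ldots,x_n]$ defines an \emph{elementary} automorphism
\[\el(P)=(x_1+P,x_2,\ldots,x_n).\]
The \emph{tame group} $\ta_n(R)$ is the subgroup generated by $\aff_n(R)$ and all the $\el(P)$.

In characteristic zero almost all of these generators are superfluous. A theorem of Derksen \cite[Thm. 5.2.1]{vdE} says that if $n\geq 3$ and $R$ is a field of characteristic zero, then $\aff_n(R)$ and $\el(x_2^2)$ generate $\ta_n(R)$. Following Edo \cite{Ed}, an automorphism $\varphi$ is called \emph{co-tame} if the group generated by $\aff_n(R)$ and $\varphi$ contains $\ta_n(R)$. Many co-tame automorphisms are known in characteristic zero, Nagata's automorphism among them (see \cite{Bo,Ed,EL}).

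Much less is known in positive characteristic. Maubach and Willems \cite{MW} showed that Derksen's theorem fails in three variables over $\F_2$. They gave an infinite system of generators for $\ta_n(\F_q)$, and conjectured that no finite system exists. The problem is taken up by Kuroda \cite{Ku}, who studies what can be generated when an extra variable is allowed. Caprace and Kassabov \cite{CK} have constructed large finitely generated subgroups of $\ta_n(\F_p)$ with Kazhdan's property (T). For $n=2$ the tame group over a field is an amalgamated product, which easily implies that it is not finitely generated; the difficulty lies in the case $n\geq 3$.

We prove the conjecture of Maubach and Willems in every dimension, and in the following stronger form.

\begin{THM}\label{thm_A}
Let $p$ be a prime number which is not invertible in $R$, and let $d,r\geq 1$ be integers such that $nd<(n-1)p^r$. Then
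\[\el\big((x_2\cdots x_n)^{p^r-1}\big)\]
does not belong to the group generated by all tame automorphisms of degree at most $d$. In particular, $\ta_n(R)$ is not generated by $\aff_n(R)$ together with finitely many of its elements.
\end{THM}

This determines the rings over which a theorem like Derksen's can hold.

\begin{COR}
For $n\geq 3$ the following assertions are equivalent:

$a)$ $R$ is a $\Q$-algebra;

$b)$ $\ta_n(R)$ is generated by $\aff_n(R)$ and $\el(x_2^2)$;

$c)$ $\ta_n(R)$ is generated by a set of elements of bounded degree.

\noindent Moreover, for $n\geq 2$ the group $\ta_n(R)$ is never finitely generated. In particular, neither $\ta_n(\F_q)$ nor $\ta_n(\Z)$ has property {\rm (T)}.
\end{COR}

Throughout the rest of the paper $\K$ is a field of characteristic $p>0$, and $\idealm$ is the ideal of $\K[x_1,\ldots,x_n]$ generated by the variables. Our obstruction also applies to generators which are not assumed to be tame.

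\begin{THM}\label{thm_B}
Let $n\geq 3$ and let $S\subset\aut_n(\K)$ be a set of bounded degree. Assume that every $\varphi\in S$ has one of the following properties:

$a)$ $\varphi$ lifts to characteristic zero, i.e.\ it is the image of an element of $\aut_n(D)$, for some domain $D$ of characteristic zero and some homomorphism $D\to\K$.

$b)$ For every $N$ there is a tame automorphism whose components agree with those of $\varphi$ modulo $\idealm^N$.

$c)$ $\varphi$ fixes $x_3,\ldots,x_n$.

$d)$ $\varphi$ fixes $x_n$ and maps $\K[x_1,\ldots,x_{n-1}]$ onto itself.

\noindent Then the group generated by $\aff_n(\K)$ and $S$ does not contain $\ta_n(\K)$. In particular, Nagata's automorphism is not co-tame over $\K$.
\end{THM}

Over an infinite field the obstruction is the only one, as far as elementary automorphisms are concerned. Let us say that a monomial $x_2^{a_2}\cdots x_n^{a_n}$ is \emph{$r$-critical} if $a_i\equiv -1 \pmod{p^r}$ for all $i=2,\ldots,n$. For $n\geq 3$ put $\delta=x_2x_3$, unless $(n,p)=(3,2)$, in which case put $\delta=x_2^3$. For $r\geq 1$ let $H_r$ be the group generated by $\aff_n(\K)$ and the two automorphisms
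\[\el(\delta),\qquad \el\big(x_2^{p^{r-1}}(x_2\cdots x_n)^{p^{r-1}-1}\big).\]
If $r=1$ the last one is affine. Thus for odd $p$ the group $H_1$ is \emph{Derksen's subgroup}, generated by $\aff_n(\K)$ and $\el(x_2^2)$.

\begin{THM}\label{thm_C}
Assume $\K$ is infinite and $n\geq 3$. Then we have:

$a)$ $\el(P)$ belongs to $H_r$ if and only if no $r$-critical monomial occurs in $P$.

$b)$ Let $\Sigma\subset\K[x_2,\ldots,x_n]$. Then $\aff_n(\K)$ and the $\el(P)$, $P\in\Sigma$, generate $\ta_n(\K)$ if and only if, for every $r$, an $r$-critical monomial occurs in some element of $\Sigma$.
\end{THM}

The proofs use an algebraic version of the \emph{flux} of a volume preserving diffeomorphism, an invariant due to Calabi and Thurston (see \cite{Ba}). In characteristic $p$ a closed polynomial form need not be exact, and we measure this failure by an increasing chain of spaces of forms. This chain is a concrete version of the higher boundaries attached to the Cartier operator by Illusie \cite[Ch.~0, \S 2.2]{Il}. Neither construction is new; our contribution is to combine them into a strictly increasing chain of subgroups which exhausts the tame group. We prove everything we need about them.

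In characteristic zero every automorphism has property $b)$ of Theorem \ref{thm_B}, by a theorem of Anick \cite{An}. We do not know whether the four properties together cover $\aut_n(\K)$, so we leave the following open.

\begin{QUE}
Is there a co-tame automorphism over a field of positive characteristic? By Theorem \ref{thm_B} it could be neither liftable nor a limit of tame automorphisms.
\end{QUE}

The paper has four sections and an appendix. Section \ref{sec_prep} contains the required facts about differential forms. In Section \ref{sec_flux} we introduce the flux and prove Theorems \ref{thm_A} and \ref{thm_B} and the Corollary. Theorem \ref{thm_C} is proved in Section \ref{sec_elem}. In the appendix we check that Derksen's theorem holds over every $\Q$-algebra.

\section{Preparatory material}\label{sec_prep}

\subsection{Closed forms over a torsion free ring}

For a commutative ring $D$ we denote by $\Omega^j(D)$ the module of differential $j$-forms of $D[x_1,\ldots,x_n]$ over $D$. We grade it by $\Z_{\geq 0}^n$, giving both $x_i$ and $dx_i$ the $i$th unit vector as \emph{weight}. The exterior derivative preserves weights, so the homogeneous components of a closed form are closed. We write $|w|=w_1+\cdots+w_n$. Note that the weight of a nonzero homogeneous $(n-1)$-form has at least $n-1$ nonzero entries.

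By a \emph{basic form} with \emph{exponents} $e_1,\ldots,e_{n-1}\geq 1$ we mean a form
\begin{equation}\label{eq_basic}
b_1^{e_1-1}db_1\wedge\cdots\wedge b_{n-1}^{e_{n-1}-1}db_{n-1},\qquad b_1,\ldots,b_{n-1}\in D[x_1,\ldots,x_n].
\end{equation}
It is closed, since each of its factors is.

\begin{lem}\label{lem_closed}
Assume $D$ has no $\Z$-torsion, and let $\omega\in\Omega^{n-1}(D)$ be closed and homogeneous of weight $w$. Then $\omega$ is a $D$-linear combination of basic forms such that the greatest common divisor of the exponents of each of them is $g=\gcd(w_1,\ldots,w_n)$.
\end{lem}

\begin{proof}
We may assume $\omega\neq 0$. If $w_j=0$ for some $j$, then $\omega$ is a multiple of the basic form $\bigwedge_{l\neq j}x_l^{w_l-1}dx_l$, and we are done.

Suppose now that all the $w_j$ are positive. Then $\omega=\sum_j c_j\omega_j$, where $c_j\in D$ and
\[\omega_j=(-1)^{j-1}x_j^{w_j}\bigwedge_{l\neq j}x_l^{w_l-1}dx_l,\qquad d\omega_j=w_j\bigwedge_{l}x_l^{w_l-1}dx_l.\]
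Write $w_j=gu_j$. Since $\omega$ is closed and $D$ has no torsion, $\sum_j c_ju_j=0$. Choose integers $a_i$ with $\sum_i a_iu_i=1$. Then
\[\omega=\sum_{i\neq j}a_ic_j(u_i\omega_j-u_j\omega_i).\]
Finally, for $i\neq j$ and $b=x_i^{u_i}x_j^{u_j}$ we have
\[u_i\omega_j-u_j\omega_i=\pm\, b^{g-1}db\wedge\bigwedge_{l\neq i,j}x_l^{w_l-1}dx_l.\]
The exponents of the form on the right are $g$ and some multiples of $g$.
\end{proof}

\subsection{A filtration in characteristic $p$}

For $r\geq 1$ let $M_r\subset\Omega^{n-1}(\K)$ be the $\K$-vector space spanned by the basic forms having at least one exponent not divisible by $p^r$. We have $M_1\subset M_2\subset\cdots$, and the union $M$ of these spaces is the span of all basic forms. Note that $M_1$ contains the exact forms, because $d(a\,dx_{i_1}\wedge\cdots\wedge dx_{i_{n-2}})$ is basic with all exponents equal to $1$.

The group $\aut_n(\K)$ acts on forms by
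\[\varphi(a\,db_1\wedge\cdots\wedge db_j)=\varphi(a)\,d\varphi(b_1)\wedge\cdots\wedge d\varphi(b_j).\]
This action takes a basic form to a basic form with the same exponents. Hence \emph{each $M_r$ is stable under $\aut_n(\K)$}.

Every basic form over $\K$ is the image of a basic form with the same exponents over a polynomial ring $\Lambda=\Z[t_1,\ldots,t_m]$, under a homomorphism $\Lambda\to\K$: replace the coefficients of the $b_i$ by indeterminates. We call it the \emph{generic lift}.

\begin{lem}\label{lem_graded}
Let $\omega\in\Omega^{n-1}(\K)$. Assume either that $\omega\in M$, or that $\omega$ is the image of a closed form over a ring without $\Z$-torsion. Then every homogeneous component $\omega_w$ of $\omega$ belongs to $M$. Moreover, $\omega_w\in M_r$ whenever $|w|<(n-1)p^r$.
\end{lem}

\begin{proof}
By linearity and generic lifting, the first case reduces to the second one. There we apply Lemma \ref{lem_closed} to each component of the lift. It shows that $\omega_w\in M$, and that $\omega_w\in M_r$ unless $p^r$ divides every entry of $w$. If $p^r$ divides every entry and $\omega_w\neq 0$, then at least $n-1$ entries are nonzero, so $|w|\geq (n-1)p^r$.
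\end{proof}

The next lemma shows that the chain $(M_r)$ does not stabilize.

\begin{lem}\label{lem_critical}
Let $P\in\K[x_2,\ldots,x_n]$. Then $P\,dx_2\wedge\cdots\wedge dx_n$ belongs to $M_r$ if and only if no $r$-critical monomial occurs in $P$.
\end{lem}

\begin{proof}
The form $x_2^{w_2-1}\cdots x_n^{w_n-1}dx_2\wedge\cdots\wedge dx_n$ is basic with exponents $w_2,\ldots,w_n$. This proves the ``if'' part.

For the converse, fix positive integers $w_2,\ldots,w_n$ divisible by $p^r$. For an $(n-1)$-form $\omega$ over any ring, let $\gamma(\omega)$ be the coefficient of
\[x_2^{w_2-1}\cdots x_n^{w_n-1}dx_2\wedge\cdots\wedge dx_n\]
in $\omega$. We have to show that $\gamma$ vanishes on $M_r$.

First note that for $\Lambda=\Z[t_1,\ldots,t_m]$ we have
\begin{equation}\label{eq_div}
\gamma(d\eta)\in p^r\Lambda\quad\text{for all }\eta\in\Omega^{n-2}(\Lambda).
\end{equation}
Indeed, the coefficient of $dx_2\wedge\cdots\wedge dx_n$ in $d\eta$ has the form $\sum_{i\geq 2}\partial h_i/\partial x_i$ for some polynomials $h_i$. In $\partial h_i/\partial x_i$, every monomial of degree $w_i-1$ in $x_i$ has a coefficient divisible by $w_i$.

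Now take one of the basic forms spanning $M_r$, and let $\omega$, written as in (\ref{eq_basic}), be its generic lift. After reordering the factors we may assume $p^r\nmid e_1$. We have
\[e_1\omega=d\Big(b_1^{e_1}\bigwedge_{i=2}^{n-1}b_i^{e_i-1}db_i\Big),\]
so $e_1\gamma(\omega)\in p^r\Lambda$ by (\ref{eq_div}). As $\Lambda$ is a free $\Z$-module and $p^r\nmid e_1$, we get $\gamma(\omega)\in p\Lambda$. Therefore the image of $\gamma(\omega)$ in $\K$ is zero.
\end{proof}

\section{The flux of a polynomial automorphism}\label{sec_flux}

\subsection{A chain of subgroups}

Set $\lambda=x_1\,dx_2\wedge\cdots\wedge dx_n$, so that $d\lambda$ is the standard volume form. Let $D$ be a domain and $\varphi\in\aut_n(D)$. The Jacobian determinant $J(\varphi)$ is a unit of $D$, and $\varphi(d\lambda)=J(\varphi)\,d\lambda$. Since $J$ is a homomorphism, the formula
\[\varphi\cdot\omega=J(\varphi)^{-1}\varphi(\omega)\]
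defines a linear action of $\aut_n(D)$ on $\Omega^{n-1}(D)$. The \emph{flux} of $\varphi$ is the form
\[c(\varphi)=\varphi\cdot\lambda-\lambda.\]
It is closed, and its formation commutes with homomorphisms of domains. For an elementary automorphism we get
\begin{equation}\label{eq_flux}
c(\el(P))=P\,dx_2\wedge\cdots\wedge dx_n.
\end{equation}

Over the field $\K$ we define
\[G_r=\{\varphi\in\aut_n(\K);\ c(\varphi)\in M_r\},\qquad G=\bigcup_{r\geq 1}G_r.\]

\begin{pro}\label{pro_chain}
The sets $G_1\subset G_2\subset\cdots$ are subgroups of $\aut_n(\K)$, and we have:

$a)$ $\el(P)\in G_r$ if and only if no $r$-critical monomial occurs in $P$.

$b)$ Every automorphism which lifts to characteristic zero belongs to $G$.

$c)$ $\ta_n(\K)\subset G$.

$d)$ If $\varphi\in G$ and $n\deg\varphi<(n-1)p^r$, then $\varphi\in G_r$.
\end{pro}

\begin{proof}
The subspace $M_r$ is stable under the action $\varphi\cdot\omega$, so $\aut_n(\K)$ acts on $\Omega^{n-1}(\K)/M_r$. The set $G_r$ is the stabilizer of the class of $\lambda$, hence a subgroup. It follows that $G$ is a subgroup as well.

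Assertion $a)$ follows from (\ref{eq_flux}) and Lemma \ref{lem_critical}.

If $\varphi$ lifts to a domain of characteristic zero, then $c(\varphi)$ is the image of the flux of the lift, which is closed. By Lemma \ref{lem_graded} we get $c(\varphi)\in M$, which is $b)$.

An affine automorphism lifts to the ring $\Z[t_{ij},s_i,\det(t_{ij})^{-1}]$, so it belongs to $G$ by $b)$. By $a)$, every $\el(P)$ belongs to $G_r$ for large $r$. This proves $c)$.

Finally, let $\varphi=(f_1,\ldots,f_n)\in G$. Then $\varphi(\lambda)=f_1\,df_2\wedge\cdots\wedge df_n$, so every weight $w$ occurring in $c(\varphi)$ satisfies $|w|\leq n\deg\varphi$. Thus $d)$ follows from Lemma \ref{lem_graded}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm_A}}. Choose a maximal ideal of $R$ containing $p$, and let $\K$ be its residue field. Reduction of coefficients gives a homomorphism $\ta_n(R)\to\ta_n(\K)$ which does not increase degrees.

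By parts $c)$ and $d)$ of Proposition \ref{pro_chain}, every tame automorphism of degree at most $d$ is mapped into $G_r$. Hence so is the group which they generate. On the other hand, $(x_2\cdots x_n)^{p^r-1}$ is $r$-critical, so by part $a)$ the corresponding elementary automorphism is not mapped into $G_r$.

The last assertion follows because, given $d$, the inequality $nd<(n-1)p^r$ holds for large $r$. \qed

\medskip

\noindent{\bf Proof of the Corollary}. The implication $a)\Rightarrow b)$ is Theorem \ref{thm_derksen}, and $b)\Rightarrow c)$ is clear. If $c)$ holds, then Theorem \ref{thm_A} shows that every prime number is invertible in $R$, which is $a)$.

Now let $n\geq 2$. If $R$ is not a $\Q$-algebra, then $\ta_n(R)$ is not finitely generated by Theorem \ref{thm_A}. If it is one, then the Jacobian determinant maps $\ta_n(R)$ onto the abelian group $R^*$. This group contains $\Q^*$, so it is not finitely generated. Finally, a discrete group with property (T) is finitely generated \cite[Thm. 1.3.1]{BHV}. \qed

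\subsection{Other generators}

By Proposition \ref{pro_chain}, the argument above applies to any set of bounded degree which is contained in $G$.

\medskip

\noindent{\bf Proof of Theorem \ref{thm_B}}. We will show that for large $r$ the group generated by $\aff_n(\K)$ and $S$ does not contain $\el((x_2\cdots x_n)^{p^r-1})$. To do so we may enlarge $\K$, so we assume it is infinite. By parts $a)$, $c)$ and $d)$ of Proposition \ref{pro_chain}, it suffices to prove that every $\varphi\in S$ lies in $G$. In case $a)$ this is part $b)$ of that proposition.

In case $b)$ take $N>n\deg\varphi$, and let $\tau$ be a tame automorphism congruent to $\varphi$ modulo $\idealm^N$. Their linear parts coincide, so $J(\tau)=J(\varphi)$. Hence all weights $w$ occurring in $c(\varphi)-c(\tau)$ satisfy $|w|\geq N$, whereas those occurring in $c(\varphi)$ satisfy $|w|<N$. Thus $c(\varphi)$ is a sum of homogeneous components of $c(\tau)\in M$, and Lemma \ref{lem_graded} gives $\varphi\in G$.

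In case $c)$, after composing with a map $(tx_1,x_2,\ldots,x_n)$, we may assume $J(\varphi)=1$. Put $L=\K(x_3,\ldots,x_n)$ and regard $\varphi$ as an automorphism of $L[x_1,x_2]$. By van der Kulk's theorem \cite{vdK}, every automorphism in two variables over a field is tame. The tame group of $L[x_1,x_2]$ is generated by the diagonal matrices and the maps
\[(x_1+Q(x_2),x_2),\qquad (x_1,x_2+Q(x_1)),\qquad Q\in L[t].\]
The diagonal matrices normalize this set of maps, and those of determinant $1$ are products of such maps. Hence $\varphi$ is a finite product of such maps.

Since $\K$ is infinite and $G$ contains the translations, we may conjugate by a translation in $x_3,\ldots,x_n$ and assume that all the coefficients of these finitely many factors are regular at the origin. Replace each coefficient with its Taylor polynomial of order $N$. The product of the new factors is an element of $\ta_n(\K)$ congruent to $\varphi$ modulo $\idealm^N$. So we are in case $b)$.

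In case $d)$ we have $c(\varphi)=c'\wedge dx_n$, where $c'$ is the flux of the restriction of $\varphi$ to $\K[x_1,\ldots,x_{n-1}]$. As $c'$ is closed, $c(\varphi)=\pm d(x_nc')$ is exact, and $\varphi\in G_1$.

Nagata's automorphism is an automorphism in three variables fixing $x_3$, so it falls under $c)$. \qed

\begin{rem}
Assume $\K$ is algebraically closed and give $\aut_n(\K)$ its ind-topology. On the automorphisms of degree at most $d$, the flux is a morphism into a finite dimensional vector space. Hence each $G_r$ is closed. So in Theorem \ref{thm_B} even the closure of the group generated by $\aff_n(\K)$ and $S$ does not contain $\ta_n(\K)$. Since algebraic subgroups have bounded degree, finitely many algebraic subgroups of $\ta_n(\K)$ never generate a dense subgroup of it.
\end{rem}

\section{Subgroups generated by elementary automorphisms}\label{sec_elem}

In this section $n\geq 3$. Put $B=R[x_2,\ldots,x_n]$. To a subgroup $H\subset\aut_n(R)$ containing $\aff_n(R)$ we attach the set
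\[V(H)=\{P\in B;\ \el(P)\in H\}.\]
Thus $H$ contains $\ta_n(R)$ if and only if $V(H)=B$. The first lemma records the conjugation argument on which Derksen's theorem rests.

\begin{lem}\label{lem_V}
The set $V=V(H)$ is an additive group containing the polynomials of degree at most $1$. It is stable under multiplication by $R^*$ and under the affine automorphisms of $B$. If $Q\in V$ does not involve $x_i$, where $i\geq 2$, then $V$ is also stable under the substitution $x_i\mapsto x_i+Q$.
\end{lem}

\begin{proof}
We have $\el(P)\el(P')=\el(P+P')$, and conjugation by a scaling of $x_1$ multiplies $P$ by an arbitrary unit. If $\theta\in H$ fixes $x_1$ and maps $B$ onto itself, then $\theta\el(P)\theta^{-1}=\el(\theta(P))$. This applies to the affine automorphisms of $B$. It also applies to $x_i\mapsto x_i+Q$, which is the conjugate of $\el(Q)$ by the transposition of $x_1$ and $x_i$.
\end{proof}

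\begin{lem}\label{lem_down}
Let $R=\K$ be an infinite field. Then $V=V(H)$ is spanned by monomials. If it contains an $r$-critical monomial, then it contains every monomial of $B$ whose exponents are all less than $p^r$.
\end{lem}

\begin{proof}
The vector space $V$ is stable under the diagonal matrices. Since $\K$ is infinite, these act on distinct monomials by distinct characters, which gives the first assertion.

Let $\prod x_i^{a_i}\in V$ be $r$-critical. Then $\prod(x_i+1)^{a_i}\in V$. The last $r$ digits of $a_i$ in base $p$ are equal to $p-1$, so by Lucas' theorem $\binom{a_i}{j}\neq 0$ in $\K$ for $0\leq j<p^r$. Hence all the monomials in question occur in that product.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm_C}}. As $n\geq 3$ we have $n<(n-1)p$, so $\aff_n(\K)\subset G_1$ by Proposition \ref{pro_chain}.

We begin with $b)$. If for some $r$ no element of $\Sigma$ involves an $r$-critical monomial, then the group in question is contained in $G_r$, which does not contain $\ta_n(\K)$. Otherwise Lemma \ref{lem_down} shows that it contains every $\el(P)$.

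We now prove $a)$. Neither of the two monomials defining $H_r$ is $r$-critical. For $\delta$ this follows from its definition, and for the second monomial it suffices to look at the exponent of $x_3$. Hence $H_r\subset G_r$, and Proposition \ref{pro_chain} gives the ``only if'' part. It remains to show that $V=V(H_r)$ contains every monomial which is not $r$-critical.

\medskip
\noindent{\it Claim}. $V$ contains every monomial of $B$ from which one of the variables $x_2,\ldots,x_n$ is absent.

By symmetry we may assume that the absent variable is $x_2$. Suppose first that $\delta=x_2x_3$. Then $x_2x_l\in V$ for all $l\geq 3$. If $\mu\in V$ is a monomial not involving $x_2$, then the substitution $x_2\mapsto x_2+\mu$ shows that $\mu x_l\in V$. The claim follows by induction on the degree.

If $(n,p)=(3,2)$, then $(x_2+x_3)^3\in V$, whence $x_2x_3^2\in V$. The same substitution now shows that $x_3^j\in V$ implies $x_3^{j+2}\in V$. Since $1,x_3\in V$, the claim is proved.

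\medskip
Put $\pi=x_2\cdots x_n$ and let $q=p^s$ with $0\leq s<r$. Denote by $U_q$ the set of monomials $u=\prod_{i\geq 2} x_i^{u_i}$ such that $\pi^{q-1}u^q\in V$. It has the following two properties.

\begin{itemize}
\item[$i)$] $x_l\in U_q$ for $l=2,\ldots,n$.
\item[$ii)$] If $u\in U_q$, $p\nmid u_i$ and $\mu\in B$ is a monomial not involving $x_i$, then $u\mu/x_i\in U_q$.
\end{itemize}

By symmetry it suffices to prove $i)$ for $l=2$. If $s=r-1$ it holds by the definition of $H_r$. If $s<r-1$, then the exponents of $\pi^{q-1}x_2^q$ are at most $2q-1<p^{r-1}$. The second monomial defining $H_r$ is $(r-1)$-critical, so Lemma \ref{lem_down} applies.

For $ii)$, the Claim and Lemma \ref{lem_V} allow us to substitute $x_i+\mu$ for $x_i$ in $\pi^{q-1}u^q$. In the result, the monomial $\pi^{q-1}(u\mu/x_i)^q$ has coefficient
\[\binom{qu_i+q-1}{q}\equiv u_i\not\equiv 0\pmod p,\]
again by Lucas' theorem. As $V$ is spanned by monomials, $ii)$ follows.

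Finally, let $\prod_{i\geq 2} x_i^{w_i-1}$ be a monomial which is not $r$-critical, and let $q=p^s$ be the largest power of $p$ dividing all the $w_i$. Then $s<r$, and our monomial equals $\pi^{q-1}u^q$ with $u_i=w_i/q-1$. Choose $i$ such that $p\nmid u_i+1$, and choose $l\geq 2$ different from $i$.

By $i)$ we have $x_l\in U_q$. Applying $ii)$ to the variable $x_l$, with $\mu=x_i^{u_i+1}$, we get $x_i^{u_i+1}\in U_q$. Applying it to the variable $x_i$, with $\mu=u/x_i^{u_i}$, we get $u\in U_q$. This completes the proof. \qed

\begin{exa}
Let $n=3$ and let $\K$ be infinite of odd characteristic. Derksen's subgroup contains $\el(x_2^ax_3^b)$ unless $a\equiv b\equiv -1\pmod p$. So it contains all elementary automorphisms of degree less than $2p-2$, and it does not contain
\[(x_1+x_2^{p-1}x_3^{p-1},\,x_2,\,x_3).\]
On the other hand, a monomial which does not involve $x_4$ is never critical in four variables. Hence this automorphism, extended by $x_4\mapsto x_4$, does belong to Derksen's subgroup of $\aut_4(\K)$. This agrees with the stable phenomena studied in \cite{Ku}.
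\end{exa}

\begin{rem}
The ``only if'' parts of Theorem \ref{thm_C} hold over finite fields too, with the same proofs. We do not claim the converses in that case.
\end{rem}

\appendix
\section{Derksen's Theorem}

The following result is due to Derksen for fields of characteristic zero. We include the argument in order to cover arbitrary $\Q$-algebras.

\begin{thm}\label{thm_derksen}
If $R$ is a $\Q$-algebra and $n\geq 3$, then $\aff_n(R)$ and $\el(x_2^2)$ generate $\ta_n(R)$.
\end{thm}

\begin{proof}
Let $H$ be the group they generate and put $V=V(H)$. By Lemma \ref{lem_V} it is a $\Q$-vector space, stable under the affine automorphisms of $B$. It contains $x_2^2$, $x_3^2$ and $(x_2+x_3)^2$, and hence $x_2x_3$.

Let $a\in R$. The substitution $x_2\mapsto x_2+ax_3$ in $x_2x_3$ gives $ax_3^2\in V$, and then $ax_2x_3\in V$ as before. If $x_3^j\in V$, then the substitution $x_2\mapsto x_2+x_3^j$ in $ax_2x_3$ gives $ax_3^{j+1}\in V$. By induction $R[x_3]\subset V$.

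Therefore $a\ell^j\in V$ for every $a\in R$, every $j\geq 1$ and every linear form $\ell\in\Q[x_2,\ldots,x_n]$. These powers $\ell^j$ span the homogeneous polynomials of degree $j$ over $\Q$, so $V=B$.
\end{proof}

\end{document}
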